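\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\title[NCCRs of quasi-symmetric toric singularities]{Non-commutative crepant resolutions of quasi-symmetric toric singularities with divisor class group of arbitrary rank}
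\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the toric non-commutative crepant resolutions (NCCRs) of quasi-symmetric toric singularities. This class contains every Gorenstein toric singularity with divisor class group of rank one, and our theorem extends Tomonaga's classification from rank one to all ranks. The NCCRs correspond to systems of upper sets, one for each face of rank one, subject to an explicit sign condition on the faces of rank two. A modifying sum of divisorial modules gives an NCCR exactly when its number of summands is the normalized volume.

Exchanges of upper sets are realized by Iyama--Wemyss mutations, but in rank three they no longer connect all toric NCCRs. Using silting reduction, we connect a class of toric NCCRs to the zonotope windows by mutations, including some that no sequence of exchanges can reach.
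\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $R$ be a Gorenstein normal domain. A non-zero reflexive module $M$ gives a \emph{non-commutative crepant resolution} (NCCR) if $\End_R(M)$ is maximal Cohen--Macaulay and has finite global dimension at every prime \cite{VdB04}. If only the first condition is required, $M$ is called \emph{modifying} \cite{IW}. For toric $R$, the NCCR is \emph{toric} if $M$ is a direct sum of divisorial modules. Van den Bergh expects every Gorenstein toric singularity to have an NCCR \cite[Conjecture~3.7]{VdB23}; recent constructions include \cite{HN,Mal,MS}.

Write $R=S_0$, where $S=k[x_1,\dots,x_n]$ is graded by $G=\Cl(R)$ with weights $a_i=\deg x_i$. The divisorial modules are the components $S_g$, and we put $M_J=\bigoplus_{g\in J}S_g$ for finite $J\subseteq G$. When $G$ has rank one, Tomonaga \cite{Tom} determined all $J$ for which $M_J$ gives an NCCR. They are the windows of the non-trivial upper sets in an ordered quotient of $G$. Their size is the normalized volume of the polytope of $R$, and any two are connected by Iyama--Wemyss mutations. See \cite{SVdBB} for an earlier study of these sets.

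In rank two, toric NCCRs need not exist \cite[\S10.1]{SVdB17}. They do exist in every rank for \emph{quasi-symmetric} torus representations, in which the weights on each line of $G_\R$ sum to zero. Indeed, \v Spenko and Van den Bergh showed that the lattice points of a generically translated zonotope give an NCCR \cite[Theorem~1.6.2]{SVdB17}. These sets are the magic windows of \cite{HLS}, and Hara and Hirano related them by mutations \cite{HH}. We call them \emph{classical}. Already in rank one there are other toric NCCRs, and our aim is to find all of them in every rank.

We allow torsion in $G$, and then ask that each line sum vanish modulo the subgroup generated by the torsion weights. Every Gorenstein toric singularity of rank one satisfies this condition.

Let $\Lambda$ be the set of linear forms on $G_\R$, up to positive scalars, whose kernel is a hyperplane spanned by weights. For $\lambda\in\Lambda$, let $q_\lambda\colon G\to H_\lambda$ be the quotient by the weights in $\ker\lambda$. The group $H_\lambda$ has rank one, and it has a partial order and a distinguished element $s_\lambda$ as in \cite{Tom}. A \emph{system of upper sets} is a family $I=(I_\lambda)$ of non-trivial upper sets $I_\lambda\subseteq H_\lambda$ with $I_{-\lambda}=H_\lambda\setminus(I_\lambda+s_\lambda)$. Its \emph{window} is
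\[
J(I)=\{g\in G\mid q_\lambda(g)\in I_\lambda\text{ for all }\lambda\in\Lambda\}.
\]
Choose a positive side of each line $\ell$ spanned by a weight, and let $s_\ell$ be the sum of the weights on that side. Put $t_\lambda=\sum_{\lambda(s_\ell)<0}s_\ell$, and define a sign by
\[
\sigma(g,\lambda)=+\quad\Longleftrightarrow\quad q_\lambda(g+t_\lambda)\in I_\lambda .
\]
The elements of $\Lambda$ vanishing on a given codimension-two span of weights are arranged on a circle. We call $I$ \emph{coherent} if, for every $g$, the function $\sigma(g,-)$ changes sign exactly twice on each such circle.

\begin{Thm}[Theorem \ref{main}]
Let $R$ be a quasi-symmetric toric singularity with $d$-dimensional polytope $P$.
\begin{enumerate}
\item The map $I\mapsto[M_{J(I)}]$ is a bijection from the coherent systems of upper sets to the isomorphism classes of basic modules giving toric NCCRs of $R$.
\item If $M_J$ is modifying, then $|J|\le d!\vol(P)$. Equality holds if and only if $M_J$ gives an NCCR.
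\end{enumerate}
\end{Thm}

In rank one there are no circles, and (1) is the main theorem of \cite{Tom}. Coherence is a periodic form of Las Vergnas' condition for single-element extensions of oriented matroids \cite[\S7.1]{BLSWZ}. Conditions of the same kind classify fine compactified Jacobians \cite{PT,Viv}, and (2) resembles the description of zonotopal tilings by separated collections of maximum size \cite{GP}.

For classical windows, finite global dimension is proved in \cite{SVdB17} by decreasing a convex function. A general coherent system does not come with such a function. We argue instead by deleting and contracting a line of weights. The induction step works in one particular GIT chamber, and Calabi--Yau duality transfers its conclusion to all chambers.

Two coherent systems are related by an \emph{exchange} at $\lambda$ if the second is obtained by removing some minimal elements from $I_\lambda$ and adjusting $I_{-\lambda}$. We call a system \emph{semiclassical} if there is a point $\theta\in G_\R$ such that each $\sigma(g,-)$ is the sign vector of an infinitesimal perturbation of $g-\theta$. The perturbation may depend on $g$.

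\begin{Thm}[Theorems \ref{exchmut} and \ref{semiconn}, Example \ref{locked}]
Let $R$ be a quasi-symmetric toric singularity.
\begin{enumerate}
\item Every exchange is realized by iterated Iyama--Wemyss mutation at the common summand.
\item Any two NCCRs given by semiclassical systems are connected by Iyama--Wemyss mutations.
\item For a certain $R$ with class group of rank three, there is a semiclassical system that cannot be joined to a classical one by exchanges.
\end{enumerate}
\end{Thm}

The example in (3) is an explicit periodic version of Liu's construction of a disconnected flip graph \cite{Liu}. It shows that the rank-one proof of connectivity cannot extend. In the proof of (2), we do not require the intermediate NCCRs to be toric.

We do not prove that all toric NCCRs of a quasi-symmetric singularity are connected by mutations. This remains open, and singularities that are not quasi-symmetric are not treated here.

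\subsection*{Conventions}
The field $k$ is arbitrary. Mutations are considered up to additive closure. We write $D(\Gr S)$ for the unbounded derived category of graded $S$-modules.

\section{Combinatorics on systems of upper sets}

\subsection{Upper sets}
Let $C$ be a poset with an order-preserving $\Z$-action $x\mapsto x+s$ having finitely many orbits. Assume that $x<x+s$, and that for all $x,y$ we have $x+js\ge y$ for some $j$. An upper set $U$ is \emph{non-trivial} if $U\ne\varnothing,C$. Its \emph{window} $W(U)=U\setminus(U+s)$ consists of the least element of $U$ in each orbit. If $m$ is minimal in $U$, then $W(U\setminus\{m\})$ is obtained from $W(U)$ by replacing $m$ with $m+s$, and every $x$ with $m<x<m+s$ lies in both windows. We use two results of \cite[\S1]{Tom}.
\begin{enumerate}
\item[(U1)] A subset of $C$ lies in a window if and only if it contains no $x,y$ with $x\ge y+s$.
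\item[(U2)] Let $Y\subseteq C$ contain a window. Suppose that $W(U)\subseteq Y$ is equivalent to $W(U\setminus\{m\})\subseteq Y$ for every non-trivial upper set $U$ and every minimal $m\in U$. Then $Y=C$.
\end{enumerate}

\subsection{Quasi-symmetric data}
Let $G$ be an abelian group generated by weights $a_1,\dots,a_n$ with $\sum a_i=0$. A \emph{flat} is a subspace $F\subseteq G_\R$ spanned by weights, and a \emph{line} is a flat of dimension one. Let $q_F\colon G\to G_F$ be the quotient by all weights whose images lie in $F$, including the torsion weights. For each line $\ell$, choose a positive side, and let $V_\ell^+$ and $V_\ell^-$ index the weights on its two open sides. Put
\[
V_\ell=V_\ell^+\sqcup V_\ell^-,\qquad s_\ell=\sum_{i\in V_\ell^+}a_i .
\]

\begin{Def}
The datum $(G,(a_i))$ is \emph{quasi-symmetric} if $\sum_{i\in V_\ell}a_i$ vanishes in $G_{\{0\}}$ for every line $\ell$.
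\end{Def}

We assume this from now on. The \emph{contraction} by $F$ is the group $G_F$ with the images of the weights outside $F$. It is again quasi-symmetric.

Let $\Lambda$ be as in the introduction, and let $\Lambda_F$ consist of its elements vanishing on $F$. Put $H_\lambda=G_{\ker\lambda}$ and $q_\lambda=q_{\ker\lambda}$. Order $H_\lambda$ by the monoid generated by the elements $\sgn(\lambda(a_i))q_\lambda(a_i)$, and put
\[
s_\lambda=\sum_{\lambda(a_i)>0}q_\lambda(a_i)=-\sum_{\lambda(a_i)<0}q_\lambda(a_i).
\]
Translation by $s_\lambda$ satisfies the assumptions of the previous subsection. Replacing $\lambda$ by $-\lambda$ reverses the order and the sign of $s_\lambda$. For a system of upper sets $I$, we have
\[
J(I)=\bigcap_{\lambda}q_\lambda^{-1}(W(I_\lambda)).
\]
This set is finite. Call $J\subseteq G$ a \emph{clique} if $q_\lambda(g-g')\ngeq s_\lambda$ for all $g,g'\in J$ and $\lambda\in\Lambda$. By (U1), the cliques are exactly the subsets of the sets $J(I)$.

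The sign function $\sigma$ determines $I$. It depends on $g$ only through $q_\lambda(g)$, and it is increasing in $q_\lambda(g)$. Since $q_\lambda(t_{-\lambda}-t_\lambda)=s_\lambda$, it satisfies $\sigma(g,-\lambda)=-\sigma(g,\lambda)$. Changing the positive side of a line only translates $g$, so coherence does not depend on that choice.

If $F$ has codimension two, we call the cyclically ordered set $\Lambda_F$ a \emph{circle}. Make $\Lambda$ a graph by joining consecutive elements of each circle. Two adjacent forms never take strictly opposite signs on a weight. Otherwise that weight and $F$ would span the kernel of a form lying between them.

For a set $D$ of lines, put
\[
t^D_\lambda=\sum_{\ell\in D,\ \lambda(s_\ell)<0}s_\ell,\qquad
B_D(g)=\{\lambda\in\Lambda\mid\sigma(g-t_\lambda^D,\lambda)=-\}.
\]
When $D$ contains all lines, $g\in J(I)$ if and only if $B_D(g)=\varnothing$. We regard the empty graph as connected.

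\begin{Lem}\label{conn}
If $I$ is coherent, then $B_D(g)\cap\Lambda_F$ is connected for all $D$, $g$ and $F$.
\end{Lem}
\begin{proof}
First let $D=\varnothing$, and use induction on the codimension of $F$. Up to codimension two, the claim follows from antisymmetry and coherence. In higher codimension, $\Lambda_F$ is covered by the sets $\Lambda_{F+\ell}$ for $\ell\nsubseteq F$. Any two of these share an antipodal pair, and hence an element of $B_\varnothing(g)$. The claim follows.

Now let $D=D'\sqcup\{\ell\}$ and $s=s_\ell$, and assume the claim for $D'$. We may suppose $\ell\nsubseteq F$. Put
\[
N_0=B_{D'}(g)\cap\Lambda_F,\qquad N_1=B_{D'}(g-s)\cap\Lambda_F.
\]
The set $B_D(g)\cap\Lambda_F$ agrees with $N_0$ where $\lambda(s)\ge0$, and with $N_1$ where $\lambda(s)\le0$. These three sets have the same intersection $E$ with $\Lambda_{F+\ell}$, and $E$ is connected.

If $E\neq\varnothing$, join a given element to $E$ by a path in $N_0$ or $N_1$, stopping at its first point in $E$. Such a path stays on one side of $\ell$, so it lies in $B_D(g)$.

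If $E=\varnothing$, each of $N_0,N_1$ lies on one side of $\ell$. By monotonicity, an element of $N_1$ with $\lambda(s)<0$ also belongs to $N_0$. Thus $B_D(g)\cap\Lambda_F$ is $N_0$, $N_1$ or empty.
\end{proof}

Define
\[
\nu=\sum_B\bigl|G/\langle s_\ell\mid\ell\in B\rangle\bigr|
=|G_{\rm tors}|\sum_B\bigl|\det(s_\ell)_{\ell\in B}\bigr|,
\]
where $B$ runs over the sets of lines forming a basis of $G_\R$.

\begin{Prop}\label{count}
If $I$ is coherent, then $|J(I)|=\nu$.
\end{Prop}
\begin{proof}
For a flat $F$ and a set $D$ of lines not contained in $F$, put
\[
J(F,D)=\{g\in G_F\mid B_D(g)\cap\Lambda_F=\varnothing\}.
\]
We prove by induction on $|D|$ that
\[
|J(F,D)|=\sum_B|G_F/\langle s_\ell\mid\ell\in B\rangle|,
\]
where $B\subseteq D$ runs over the bases of $G_\R/F$. For $D=\varnothing$, both sides equal $|G_F|$ if $F=G_\R$, and vanish otherwise.

Write $D=D'\sqcup\{\ell\}$, $s=s_\ell$ and $F'=F+\ell$. Let $D''$ consist of the lines in $D$ not contained in $F'$. By monotonicity, $J(F,D)$ meets each $s$-orbit in a finite interval, and
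\[
J(F,D')=\{h\mid h,\ h+s\in J(F,D)\}.
\]
So $|J(F,D)|-|J(F,D')|$ is the number of orbits meeting $J(F,D)$. We claim that these are exactly the orbits lying over $J(F',D'')$.

An orbit meeting $J(F,D)$ clearly lies over $J(F',D'')$. Conversely, take an orbit over $J(F',D'')$. Let $h$ be its last element for which $B_D(h)\cap\Lambda_F$ contains some $\lambda$ with $\lambda(s)>0$. If $h+s\notin J(F,D)$, then $B_D(h+s)\cap\Lambda_F$ contains some $\mu$ with $\mu(s)<0$. Both $\lambda$ and $\mu$ lie in $B_{D'}(h)$. By Lemma~\ref{conn}, this set meets $\Lambda_{F'}$, contrary to the choice of the orbit.

Let $\kappa$ be the number of $s$-orbits in a fibre of $G_F\to G_{F'}$. We have shown that
\[
|J(F,D)|=|J(F,D')|+\kappa|J(F',D'')|.
\]
The sum over bases satisfies the same recursion, according to whether $\ell\in B$.
\end{proof}

\subsection{Exchanges}
Let $I$ and $I^-$ be coherent systems that agree away from $\pm\lambda$. We say that $I^-$ is an \emph{exchange} of $I$ at $\lambda$ if $I_\lambda^-$ is obtained from $I_\lambda$ by removing a non-empty set of minimal elements. Then $I$ is an exchange of $I^-$ at $-\lambda$.

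\begin{Prop}\label{exch}
Put $J=J(I)$, $J^-=J(I^-)$ and $A=\{i\mid\lambda(a_i)>0\}$. Translation by $\sum_{i\in A}a_i$ is a bijection $J\setminus J^-\to J^-\setminus J$. For $g\in J\setminus J^-$ and $\varnothing\ne A'\subsetneq A$, the element $g+\sum_{i\in A'}a_i$ lies in $J\cap J^-$.
\end{Prop}
\begin{proof}
Let $g\in J\setminus J^-$. Then $q_\lambda(g)$ is one of the removed minimal elements, so the required conditions at $\pm\lambda$ hold. For $\mu\ne\pm\lambda$, it suffices to show that
\begin{equation}\label{worst}
q_\mu\Bigl(g+\sum_{\lambda(a_i)>0>\mu(a_i)}a_i\Bigr)\in I_\mu .
\end{equation}
Let $D$ be the set of lines in $\ker\lambda$, and put $h=g-t_\lambda$. Comparing the contributions of each line gives
\[
q_\mu\Bigl(t_\lambda+\sum_{\lambda(a_i)>0>\mu(a_i)}a_i\Bigr)=q_\mu(t_\mu-t^D_\mu).
\]
Thus \eqref{worst} says that $\mu\notin B_D(h)$, where we compute $B_D$ for $I^-$. The set $B_D(h)$ contains $\lambda$ and not $-\lambda$. It contains no neighbour $\mu$ of $\lambda$, because for such $\mu$ the sum in \eqref{worst} is empty and $g\in J$. Lemma~\ref{conn} gives $B_D(h)=\{\lambda\}$, which proves \eqref{worst}. The translation is surjective because $|J|=|J^-|$ by Proposition~\ref{count}.
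\end{proof}

\section{Preliminaries on toric stacks}

Grade $S=k[x_1,\dots,x_n]$ by $\deg x_i=a_i$. Then $R=S_0$ is the Gorenstein toric ring of a lattice polytope $P$, whose dimension we denote by $d$. For $A\subseteq\{1,\dots,n\}$, let $K(A;h)$ be the Koszul complex on $(x_i)_{i\in A}$, twisted so that its terms are the modules $S(h+\sum_{i\in A'}a_i)$ for $A'\subseteq A$. Put
\[
K_\lambda(h)=K(\{i\mid\lambda(a_i)>0\};h).
\]

Call $\omega\in G_\R$ \emph{generic} if no $\lambda\in\Lambda$ vanishes on it. For each $\lambda$ with $\lambda(\omega)>0$, remove from $\Spec S$ the subspace on which all $x_i$ with $\lambda(a_i)>0$ vanish. Let $X_\omega$ be the quotient stack of the remaining open set by $\Spec k[G]$. We use the following standard facts; see \cite{BCS} and \cite[Chapters 9, 14 and 15]{CLS}.

\begin{enumerate}
\item[(X1)] The category $D(X_\omega)$ is the quotient of $D(\Gr S)$ by the localizing subcategory generated by the $K_\lambda(h)$ with $\lambda(\omega)>0$. The line bundles $\OO(g)$ generate it. Its compact objects are the bounded coherent complexes, all of which are perfect.
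\item[(X2)] The stack $X_\omega$ corresponds to a triangulation of $P$. The maximal simplices are complementary to the bases $B$ of weights whose cone contains $\omega$, and have normalized volume $|G/\langle B\rangle|$. The coarse space is projective and birational over $\Spec R$, and $\mathrm{R}\Gamma(X_\omega,\OO)=R$.
\item[(X3)] For perfect $E,E'$, the complex $\RHom(E,E')$ is bounded with finitely generated cohomology over $R$, and
\[
\RHom(E',E)\cong\RHom_R(\RHom(E,E'),R).
\]
\end{enumerate}

The duality in (X3) holds in every characteristic. A chart is given by a polynomial ring $A$ graded by a finite group, with degrees summing to zero, so $\RHom_{A_0}(A_g,A_0)=A_{-g}$. Hence pushforward to the coarse space commutes with duals. The coarse space has trivial canonical sheaf, and Grothendieck duality gives (X3).

For each basis of lines, $\omega$ selects one side of each line. Summing the volumes in (X2) over the weights on these sides gives
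\begin{equation}\label{volume}
\nu=d!\vol(P).
\end{equation}

For finite $J\subseteq G$, put $T_J=\bigoplus_{g\in J}\OO(g)$.

\begin{Lem}\label{acyclic}
If $J$ is a clique and $g,g'\in J$, then $\RHom(\OO(g'),\OO(g))=S_{g-g'}$. This module is maximal Cohen--Macaulay over $R$.
\end{Lem}
\begin{proof}
Let $c\in\Z^n$ have degree $g-g'$, and put $N=\{i\mid c_i<0\}$. Suppose that a non-zero linear form is non-negative on the weights indexed by $N$ and non-positive on the others. An extremal such form belongs to $\Lambda$. For this form $\lambda$, we get $q_\lambda(g-g')\le-s_\lambda$, which is impossible in a clique.

By Gordan's theorem, there is therefore $u\in\Z^n$ of degree zero with $\{i\mid u_i<0\}=N$. The component of the \v Cech complex of $X_\omega$ in a given exponent depends only on the set of its negative entries. So the components for $c$ and $u$ agree, and (X2) gives the first assertion. By (X3), $\RHom_R(S_{g-g'},R)=S_{g'-g}$, which gives the second.
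\end{proof}

The next lemma combines the usual tilting argument with the indecomposability argument for Calabi--Yau categories used in \cite{BKR}.

\begin{Lem}\label{chambers}
For a non-empty clique $J$, put $\Gamma=\End(T_J)$. The following are equivalent.
\begin{enumerate}
\item $T_J$ generates $D(X_\omega)$ for some generic $\omega$.
\item Every finitely generated $\Gamma$-module has finite projective dimension.
\item $T_J$ generates $D(X_\omega)$ for every generic $\omega$.
\end{enumerate}
\end{Lem}
\begin{proof}
By Lemma~\ref{acyclic}, $\Gamma$ does not depend on $\omega$. The implication (3)$\Rightarrow$(1) is clear.

(1)$\Rightarrow$(2) The functor $\RHom(T_J,-)$ is an equivalence with $D(\Gamma)$. A finitely generated module corresponds to a bounded above coherent complex $E$. Since $X_\omega$ has finite cohomological dimension, the functor sends $\tau_{<-j}E\to E$ to zero for $j\gg0$. Hence $\tau_{<-j}E=0$. So $E$ is perfect, and so is the module.

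(2)$\Rightarrow$(3) For $h\in G$, the complex $\RHom(T_J,\OO(h))$ is perfect over $\Gamma$. We obtain a triangle $E'\to\OO(h)\to E''$ with $E'\in\thick T_J$ and $\RHom(T_J,E'')=0$. By (X3), $\RHom(E'',T_J)=0$, so the triangle splits. The object $\OO(h)$ is indecomposable because $R$ is a domain. Also $E'\ne0$, because all components of $S$ are non-zero. Thus $\OO(h)\in\thick T_J$.
\end{proof}

Condition (2) is equivalent to finiteness of the global dimension of $\Gamma$ at every prime of $R$.

\section{NCCRs of quasi-symmetric toric singularities}

A \emph{quasi-symmetric toric singularity} is the ring $R$ of a quasi-symmetric datum in which every $\lambda\in\Lambda$ is positive on at least two weights. This condition says that $S$ is the Cox ring of $R$. In that case $g\mapsto S_g$ identifies $G$ with $\Cl(R)$, we have $\Hom_R(S_g,S_h)=S_{h-g}$, and $\add M_J$ determines $J$ \cite[\S2]{Tom}.

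\begin{Thm}\label{main}
Let $R$ be a quasi-symmetric toric singularity.
\begin{enumerate}
\item The map $I\mapsto[M_{J(I)}]$ is a bijection from the coherent systems of upper sets to the isomorphism classes of basic modules giving toric NCCRs.
\item If $M_J$ is modifying, then $|J|\le d!\vol(P)$, with equality if and only if $M_J$ gives an NCCR.
\end{enumerate}
\end{Thm}

\subsection{Cliques of maximum size}
For the induction, the next proposition is stated for all quasi-symmetric data.

\begin{Prop}\label{extremal}
Every clique $J$ satisfies $|J|\le\nu$. If equality holds, then $T_J$ generates $D(X_\omega)$ for every generic $\omega$.
\end{Prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The statement for fewer weights also applies when those weights generate only a subgroup of finite index: treat its cosets separately. Enlarging $J$, we may assume $J=J(I)$ for some system $I$.

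For generic $\omega$, let $\LL\subseteq D(\Gr S)$ be the localizing subcategory generated by the $S(g)$ with $g\in J$ and the $K_\lambda(h)$ with $\lambda(\omega)>0$. By (X1) and Lemma~\ref{chambers}, generation will follow if $\LL=D(\Gr S)$ for one $\omega$.

We need a functor that undoes a contraction. Let $q\colon G\to G''$ be the contraction by a flat $F$, and let $S''$ be its polynomial ring. For a graded $S''$-module $Y$, put
\[
\Psi(Y)=\Bigl(\bigoplus_{g\in G}Y_{q(g)}\Bigr)\otimes_k k[x_i\mid a_i\in F].
\]
This functor is exact and preserves sums. For $\lambda\in\Lambda_F$, it satisfies
\begin{equation}\label{psi}
\Psi(S''(\bar h))=\bigoplus_{q(h)=\bar h}S(h),\qquad
\Psi(K''_\lambda(\bar h))=\bigoplus_{q(h)=\bar h}K_\lambda(h).
\end{equation}

If there are torsion weights, take $F=\{0\}$. Then $J$ is the inverse image of a clique in $G''$, and both its size and $\nu$ are multiplied by $|\ker q|$. The result follows from induction and \eqref{psi}. So assume that there are no torsion weights.

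\emph{Step 1: the inequality.} Fix a line $\ell$, put $s=s_\ell$, and take $F=\ell$. Set
\[
J'=\{g\mid g,\ g+s\in J\},\qquad J''=q(J).
\]
The set $J''$ is a clique for the contraction. The \emph{deletion} consists of $G$ and the weights outside $\ell$; write $S'$ for its polynomial ring. Let $\nu'$ and $\nu''$ be the numbers attached to the deletion and the contraction.

If the other lines do not span $G_\R$, there is $\lambda_0\in\Lambda$ that vanishes on them and is positive on $s$. Then $s_{\lambda_0}=q_{\lambda_0}(s)$, so $J'=\varnothing$ and $\nu'=0$.

Otherwise $J'$ is a clique for the deletion. Indeed, suppose that $(g,g')$ violates its condition at $\lambda$. Then $(g+s,g')$, $(g,g')$ or $(g,g'+s)$ violates the condition for $J$, according as $\lambda(s)$ is positive, zero or negative.

Let $\kappa$ be the number of $s$-orbits in a fibre of $q$. Since $J$ meets each orbit in an interval,
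\[
|J|=|J'|+\#\{s\text{-orbits meeting }J\}
\le|J'|+\kappa|J''|\le\nu'+\kappa\nu''=\nu.
\]
The last equality follows by separating the bases containing $\ell$ and using multilinearity of the determinant.

Assume from now on that $|J|=\nu$. Then $|J'|=\nu'$, $|J''|=\nu''$, and $J$ meets every orbit over $J''$. Take $\omega=s+\delta\omega'$, with $\omega'$ generic and $\delta>0$ small.

\emph{Step 2: $K(V_\ell^+;h)\in\LL$ for all $h$.} If the other lines do not span, this complex is $K_{\lambda_0}(h)$. Otherwise consider
\[
\Phi\colon D(\Gr S')\to D(\Gr S),\qquad
\Phi(Y)=(Y\otimes_k k[x_i\mid i\in V_\ell^-])(s),
\]
where the variables in $V_\ell^+$ act by zero. We have $\Phi(S'(h))\cong K(V_\ell^+;h)$. For $h\in J'$, all twists in this complex belong to $J$, because their images in each $H_\lambda$ lie between those of $h$ and $h+s$.

Let $\lambda$ be a form for the deletion with $\lambda(\omega)>0$. Then $\lambda(s)\ge0$. The complex $\Phi(K'_\lambda(h))$ is $K_\lambda(h)$ if $\lambda(s)>0$, and is an iterated cone of twists of $K_\lambda(h)$ if $\lambda(s)=0$. By induction, $\Phi$ therefore sends a generating set into $\LL$. This proves the claim.

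\emph{Step 3: $S(h)\in\LL$ whenever $q(h)\in J''$.} Let $C$ be a fibre over $J''$. Order it using the weights in $V_\ell^+$ and the negatives of those in $V_\ell^-$. The conditions defining $J$ with $\lambda(s)>0$ cut out a non-trivial upper set $U\subseteq C$. The other conditions cut out a lower set. Since $J$ meets every orbit in $C$, it contains $W(U)$.

The complex $K(V_\ell^+;m)$ has end twists $m$ and $m+s$, and its other twists lie strictly between them. By Step 2, the set $\{h\in C\mid S(h)\in\LL\}$ satisfies (U2). Hence it is all of $C$.

\emph{Step 4.} By induction, $D(\Gr S'')$ is generated by the twists in $J''$ and the $K''_\lambda(\bar h)$ with $\lambda(\omega')>0$. These forms satisfy $\lambda(\omega)>0$. By Step 3 and \eqref{psi}, the image of $\Psi$ lies in $\LL$. Thus $\LL$ contains every $S(h)$.
\end{proof}

\subsection{The obstruction in rank two}

\begin{Prop}\label{obstruction}
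Suppose that $G$ has rank two and there are no torsion weights. If $I$ is not coherent, then $T_{J(I)}$ fails to generate $D(X_\omega)$ for some generic $\omega$.
\end{Prop}
\begin{proof}
The elements of $\Lambda$ divide the circle of directions in $G_\R^*$ into open arcs. For some $g$, the function $\sigma(g,-)$ changes sign across two arcs $\tau$ and $\tau'\ne\pm\tau$. It also changes sign across $-\tau$ and $-\tau'$.

For an arc $\rho$, put $t_\rho=\sum_{\rho(s_\ell)<0}s_\ell$, and let $C_\rho$ be the monoid generated by the elements $\sgn(\rho(a_i))a_i$. Each of our four arcs has an endpoint $\lambda$ with $\sigma(g,\lambda)=-$. For this endpoint, $q_\lambda(t_\rho)=q_\lambda(t_\lambda)$ and $q_\lambda(C_\rho)\ge0$. Hence
\begin{equation}\label{miss}
J(I)\cap(g+t_\rho-C_\rho)=\varnothing\qquad(\rho=\pm\tau,\pm\tau').
\end{equation}

Split the indices with $\tau(a_i)>0$ into $A_1$, where $\tau'(a_i)>0$, and $A_2$, where $\tau'(a_i)<0$. Both sets are non-empty. Put $b_j=\sum_{i\in A_j}a_i$. Then
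\[
t_{\tau'}=t_\tau+b_2,\qquad t_{-\tau'}=t_\tau+b_1,\qquad t_{-\tau}=t_\tau+b_1+b_2.
\]
These weights lie in an open half-plane. Choose a generic $\omega$ in that half-plane between the two groups. The closed substack of $X_\omega$ on which all other variables vanish is
\[
Y=\bigl[(\mathbb A^{A_1}\setminus0)\times(\mathbb A^{A_2}\setminus0)\big/\Spec k[G]\bigr].
\]
The cohomology of a line bundle on $Y$ is spanned by Laurent monomials whose exponents on each $A_j$ are either all non-negative or all negative. Their degrees lie in
\[
C_\tau\ \cup\ (-b_2+C_{\tau'})\ \cup\ (-b_1+C_{-\tau'})\ \cup\ (-b_1-b_2+C_{-\tau}).
\]
By \eqref{miss}, this set contains no $g+t_\tau-h$ with $h\in J(I)$. So the non-zero sheaf $\OO_Y(g+t_\tau)$ is right orthogonal to $T_{J(I)}$.
\end{proof}

\subsection{The classification}
We recall the rank-one results in the form needed here \cite[\S4]{Tom}. For a Gorenstein toric singularity of rank one without torsion weights, $S_g$ is maximal Cohen--Macaulay if and only if $g\ngeq s$ and $g\nleq-s$. The module $M_J$ gives an NCCR if and only if $J=W(U)$ for a non-trivial upper set $U$, which is then unique.

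\begin{proof}[Proof of Theorem \ref{main}]
For a flat $F$, let $S^F$ and $R^F$ be the rings of the contraction. Then $R^F$ is a quasi-symmetric toric singularity. A power of $\prod_{a_i\in F}x_i$ has degree zero. Inverting it identifies $R$ and $S_g$ with
\[
R^F\otimes_k k[L]\qquad\text{and}\qquad S^F_{q_F(g)}\otimes_k k[L],
\]
where $L$ is the lattice of relations among the weights in $F$. Consequently, if $M_J$ is modifying or gives an NCCR, the same holds for $M_{q_F(J)}$ over $R^F$.

Applying this to $F=\ker\lambda$ shows that $J$ is a clique whenever $M_J$ is modifying. The converse is Lemma~\ref{acyclic}. By Proposition~\ref{extremal}, Lemma~\ref{chambers} and \eqref{volume}, a clique has at most $d!\vol(P)$ elements, and it gives an NCCR if equality holds. By Proposition~\ref{count}, this applies to $J(I)$ for every coherent $I$.

Conversely, let $M_J$ give an NCCR. Then each $q_\lambda(J)$ is the window of a unique upper set $I_\lambda$. These form a system $I$ with $J\subseteq J(I)$. For $F$ of codimension two, Lemma~\ref{chambers} shows that $T_{q_F(J)}$ generates in every chamber of the contraction. Proposition~\ref{obstruction} then gives coherence on the circle $\Lambda_F$. So $I$ is coherent.

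A module giving an NCCR is maximal among modifying modules \cite[Proposition~4.5]{IW}. Hence $J=J(I)$, and $|J|=d!\vol(P)$. Finally, $J(I)$ determines a coherent system $I$, since the window $q_\lambda(J(I))$ is contained in $W(I_\lambda)$ and so equals it.
\end{proof}

\section{Iyama--Wemyss mutations of toric NCCRs}

Let $R$ be a quasi-symmetric toric singularity, and fix $X=X_\omega$. The map $X\to\Spec R$ is an isomorphism over the complement of a closed set of codimension at least two.

For a modifying module $M$ and $0\ne N\in\add M$, the right mutation $\mu_N^+(M)$ is the sum of $N$ and the kernel of a right $(\add N)$-approximation of $M$. The left mutation $\mu_N^-(M)$ is defined by dualizing over $R$. Both preserve the property of giving an NCCR \cite[\S6]{IW}.

\subsection{Flags}
A perfect complex $T$ on $X$ is \emph{presilting} if $\Hom(T,T[i])=0$ for $i>0$, and \emph{silting} if it also generates. For a summand $N$ of a silting object, replacing the other summands by the cones of left $(\add N)$-approximations gives a silting object. So does taking the fibres of right approximations \cite[Theorem~2.31]{AI}. Modulo $\thick N$, these operations are $[1]$ and $[-1]$.

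\begin{Lem}\label{modules}
Let $T$ be silting and let $\OO$ be a summand of $N$, where $N$ is a summand of $T$. The functor $\Hom(\OO,-)$ takes left and right silting mutation at $N$ to left and right Iyama--Wemyss mutation.
\end{Lem}
\begin{proof}
By (X3), $\RHom(T,T)$ is its own $R$-dual. It lies in degrees $\le0$, so it also lies in degrees $\ge0$. It is therefore a maximal Cohen--Macaulay module. For $T',T''\in\add T$, the map
\[
\Hom(T',T'')\to\Hom_R(\Hom(\OO,T'),\Hom(\OO,T''))
\]
is a map of reflexive modules that is an isomorphism in codimension one. Hence it is an isomorphism, and approximations are preserved. Now apply $\Hom(\OO,-)$ to a right mutation triangle and $\Hom(-,\OO)$ to a left mutation triangle.
\end{proof}

After twisting, any $\OO(g_0)$ can play the role of $\OO$.

A \emph{flag} is a generating sequence $(E_1,\dots,E_m)$ of perfect complexes such that $E_1$ has a summand $\OO(g_0)$ and each $E_i$ is presilting modulo $\thick(E_1,\dots,E_{i-1})$. A \emph{lift} is a silting object $T_1\oplus\dots\oplus T_m$ with $T_i\cong E_i$ in this quotient for each $i$. The following is a form of silting reduction \cite[\S3]{IY}.

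\begin{Lem}\label{flags}
Every flag has a lift, unique up to additive closure. Its mutation class, for mutations at summands containing $E_1$, is unchanged by the following operations for $i\ge2$:
\begin{enumerate}
\item splitting a step $E_i=E'\oplus E''$ into two steps $E',E''$;
\item replacing $E_i$ by an object isomorphic to a shift of it modulo the preceding steps.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $N$ be presilting. The fibre of the map from $\RHom(E,E')$ to the corresponding complex modulo $\thick N$ is
\[
\RHom(N,E')\otimes^{\mathrm L}_{\RHom(N,N)}\RHom(E,N).
\]
If both factors lie in degrees $\le0$, then $\Hom(E,E'[j])$ is therefore unchanged in the quotient for $j>0$.

Any perfect $E$ can be modified, without changing it in the quotient, so that $\RHom(N,E)$ and $\RHom(E,N)$ lie in degrees $\le0$. First take cones of approximations $N'[-j]\to E$, with $N'\in\add N$ and $j>0$ decreasing. Then take fibres of approximations $E\to N'[j]$ in the same way. The second procedure preserves the vanishing obtained by the first. Both are finite by (X3).

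This constructs a lift one step at a time. If two lifts agree before step $i$, the same observation shows that the sum of their first $i$ steps is presilting. Their additive closures then agree through step $i$, since a silting object is maximal among presilting objects \cite[Theorem~2.18]{AI}. This proves uniqueness.

The construction can be applied separately to $E'$ and $E''$, which proves (1). Mutation at $T_1\oplus\dots\oplus T_{i-1}$ shifts all steps from $i$ onwards. A mutation at the first $i$ steps of the result shifts the later ones back. This proves (2).
\end{proof}

The first paragraph of the proof also shows that an ordered decomposition of a silting object, with a line bundle in its first step, is a flag. The object is a lift of this flag.

\subsection{Exchanges}
Let $n_\lambda$ be the number of weights on which $\lambda$ is positive.

\begin{Thm}\label{exchmut}
Let $I^-$ be an exchange of $I$ at $\lambda$, and put $N=M_{J(I)\cap J(I^-)}$. Up to additive closure,
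\[
(\mu_N^-)^{n_\lambda-1}(M_{J(I)})=M_{J(I^-)}=(\mu_N^+)^{n_{-\lambda}-1}(M_{J(I)}).
\]
\end{Thm}
\begin{proof}
Put $J=J(I)$ and $J^-=J(I^-)$. These sets differ by Theorem~\ref{main}. They intersect by Proposition~\ref{exch}, since $n_\lambda\ge2$.

If $\lambda(\omega)>0$, the complexes $K_\lambda(g)$ are exact on $X$. By Proposition~\ref{exch},
\begin{equation}\label{shift}
T_{J^-\setminus J}\cong T_{J\setminus J^-}[n_\lambda-1]
\quad\text{modulo }\thick T_{J\cap J^-}.
\end{equation}
So $T_{J^-}$ and the iterated left mutation of $T_J$ are lifts of the same flag. Lemmas~\ref{modules} and~\ref{flags} give the first equality. For the second, take $\lambda(\omega)<0$ and use the reverse exchange at $-\lambda$. The shift in \eqref{shift} is then $1-n_{-\lambda}$.
\end{proof}

\subsection{Semiclassical systems}
Put $Z=\sum_\ell[0,1]s_\ell\subseteq G_\R$. If $\theta\in G_\R$ satisfies $\lambda(g-\theta)\ne0$ for all $g$ and $\lambda$, then $\sigma(g,\lambda)=\sgn\lambda(g-\theta)$ defines a system. We call it \emph{classical}. Its window consists of the $g$ whose images lie in $\theta+Z$.

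\begin{Def}
A system is \emph{semiclassical} if there are $\theta\in G_\R$ and generic vectors $\varepsilon_g$, for $g\in G$, such that
\[
\sigma(g,\lambda)=\sgn\lambda(g-\theta+\delta\varepsilon_g)
\]
for all $g$ and $\lambda$ and all sufficiently small $\delta>0$.
\end{Def}

The sign vector of a generic point changes twice on each circle. So semiclassical systems are coherent.

\begin{Thm}\label{semiconn}
The modules $M_{J(I)}$ of any two semiclassical systems are connected by Iyama--Wemyss mutations.
\end{Thm}
\begin{proof}
A generic path of parameters $\theta$ joins any two classical systems by exchanges. By Theorem~\ref{exchmut}, it suffices to connect a semiclassical system to a classical one.

Let $J$ be its window and $\theta$ its parameter. For generic $\varepsilon$, let $J_\varepsilon$ be the classical window obtained by taking every $\varepsilon_g$ equal to $\varepsilon$. All these windows lie over the closed zonotope $\theta+Z$.

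\emph{Step 1: types of points.} Suppose that $g\in G$ lies over $\theta+Z$. Let $F$ be the direction space of the face containing it in its relative interior. Choose a linear form $\tau$ whose minimum is attained exactly on that face, and put $t_\tau=\sum_{\tau(s_\ell)<0}s_\ell$. The \emph{type} of $g$ is the pair $(F,q_F(g-t_\tau))$.

Fix a type $(F,\bar h)$ and a lift $h\in G$ of $\bar h$. Then $h-\theta\in F$. For a point $g$ of this type, the only conditions for membership in $J$ that can fail come from the facets through $g$. Their forms $\lambda$ lie in $\Lambda_F$, and the conditions read $\sigma(h,\lambda)=+$. Thus $J$ and $J_{\varepsilon_h}$ have the same points of this type.

List the finitely many types in an order of weakly decreasing $\dim F$. Let $E_i(\varepsilon)$ be the sum of the $\OO(g)$ for the points $g\in J_\varepsilon$ of the $i$-th type. We have shown that
\[
T_J=\bigoplus_iE_i(\varepsilon_i)
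\]
for suitable generic vectors $\varepsilon_i$.

The interior points form one type and belong to all our windows. They exist, as follows. Choose a weight $b_\ell$ on the positive side of each line, and write $\theta=\sum y_\ell b_\ell$. We may arrange $y_\ell\notin\Z$ whenever the other lines span $G_\R$. Each remaining line has at least two positive weights. Hence $\sum(\lfloor y_\ell\rfloor+1)b_\ell$ is an interior point. So $E_1(\varepsilon)$ is non-zero and independent of $\varepsilon$.

\emph{Step 2: exchanges respect the order of types.} Let $\varepsilon$ and $\varepsilon'$ be separated by a single hyperplane $\ker\lambda$. Their systems are equal or, after choosing the sign of $\lambda$, related by an exchange at $\lambda$. Take $g\in J_\varepsilon\setminus J_{\varepsilon'}$, with $F$ and $\tau$ as in Step 1. It lies on the facet where $\lambda$ is minimal. Write
\[
g-\theta=\sum_\ell y_\ell s_\ell,
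\]
with $0<y_\ell<1$ for $\ell\subseteq F$. For the other lines, $y_\ell=0$ if $\tau(s_\ell)>0$, and $y_\ell=1$ if $\tau(s_\ell)<0$.

Let $g'$ be a twist occurring in $K_\lambda(g)$. Passing to $g'$ changes only coefficients on lines outside $\ker\lambda$, and keeps them in $[0,1]$. The direction space $F'$ of the face of $g'$ contains every line with coefficient in $(0,1)$. Thus $F'\supseteq F$.

If $F'=F$, then on each line we have added either no weights or an entire side. In that case $g'$ has the same type as $g$. The last twist of $K_\lambda(g)$ has $F'=F$, by applying this inclusion to the reverse exchange. So the two end twists have the same type, and every middle twist has that type or an earlier one. The same holds for the complexes of the reverse exchange.

\emph{Step 3: changing one type at a time.} One of these two families of Koszul complexes is exact on $X$. Write
\[
E_i(\varepsilon)=N_i\oplus A_i,\qquad E_i(\varepsilon')=N_i\oplus A_i',
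\]
where $N_i$ is the common part. Step 2 and Proposition~\ref{exch} show, by induction on $i$, that
\[
\mathcal T_i=\thick(E_1(\varepsilon),\dots,E_i(\varepsilon))
\]
is the same for $\varepsilon$ and $\varepsilon'$. They also show that $A_i'$ is a shift of $A_i$ modulo $\mathcal T_{i-1}$ and $N_i$.

It follows that $\mathcal T_i$ is independent of the generic vector. Since each $T_{J_\varepsilon}$ is silting, $E_i(\varepsilon)$ is presilting modulo $\mathcal T_{i-1}$. Hence $(E_i(\varepsilon_i))_i$ is a flag for \emph{every} choice of the $\varepsilon_i$, even if its direct sum is not silting.

By Lemma~\ref{flags}, moving a single $\varepsilon_i$ across a hyperplane does not change the mutation class of the lift: split off $N_i$ and replace $A_i$ by $A_i'$. We can therefore move all the $\varepsilon_i$ to one vector $\varepsilon$. This connects $T_J$ to $T_{J_\varepsilon}$, and Lemma~\ref{modules} completes the proof.
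\end{proof}

\section{Examples}

We begin with the smallest example in which coherence is a restriction.

\begin{Ex}
Take $G=\Z^2$ with weights $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$. Then
\[
R\cong k[u,v,x,y,z]/(uv-xyz),\qquad\nu=3.
\]
Up to translation, the window of a system is
\[
\{(i,j)\mid i,j\in\{0,1\},\ i-j\in\{c,c+1\}\}
\]
for some $c\in\Z$. It has three elements exactly when $c=-1$ or $c=0$. These are the coherent systems, so there are two basic modules giving toric NCCRs up to translation.
\end{Ex}

In the next example, the triangles of a tetrahedron prevent one another from being exchanged. This mechanism is due to Liu \cite[\S4]{Liu}. We replace his random choices by congruences.

\begin{Ex}\label{locked}
Identify $\Z^6$ with the antisymmetric integer arrays $(g_{ij})_{1\le i,j\le4}$. For $x\in\Z^4$, put $\partial x=(x_i-x_j)$. Set
\[
p_{12}=p_{34}=1,\qquad p_{13}=p_{24}=2,\qquad p_{14}=p_{23}=3,
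\]
and define
\[
G=\Z^6/\{\partial x\mid p_{ij}\text{ divides }x_i-x_j\text{ for all }i<j\}.
\]
The weights are the six basis vectors and their negatives. The group $G$ has rank three. Its torsion subgroup consists of the classes of the $\partial x$ and has order $36$. The ring $R$ has dimension nine, and $\nu=16\cdot36=576$.

The elements of $\Lambda$ are the sums along the oriented cycles of the complete graph $K_4$. Let $\lambda_i$ be the triangle omitting $i$, oriented so that $\lambda_1+\dots+\lambda_4=0$. Then $\Lambda$ consists of the $\pm\lambda_i$ and the quadrilaterals $\lambda_i+\lambda_j$.

\emph{The system.} Put $\varphi_{ij}(g)=1$ if $p_{ij}$ divides $g_{ij}$, and $\varphi_{ij}(g)=0$ otherwise. Define
\[
f_i(g)=(-1)^{e_i(g)},\qquad
e_i(g)=\delta_{i4}+\sum_{j<l,\ j,l\ne i}\varphi_{jl}(g).
\]
Each edge lies in two triangles, so $f_1f_2f_3f_4=-1$. Thus three of these signs agree and the fourth is opposite. For torsion $g$, define $\varepsilon_g$ by $\lambda_i(\varepsilon_g)=f_i(g)$ for the three indices that agree. This vector is generic, and $\sgn\lambda_i(\varepsilon_g)=f_i(g)$ for all four indices.

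If $\lambda(g)\ne0$, put $\sigma(g,\lambda)=\sgn\lambda(g)$. If $\lambda(g)=0$, choose a torsion element $g^0$ with $q_\lambda(g^0)=q_\lambda(g)$, and put $\sigma(g,\lambda)=\sgn\lambda(\varepsilon_{g^0})$. This is well defined. For a triangle, $f_i$ factors through $q_{\lambda_i}$. For a quadrilateral, $g^0$ is unique because the cycle passes through all four vertices.

For any $g$, the cycles vanishing on $g$ are exactly the cycles avoiding the edges in the smallest flat containing $g$. On the remaining edges, $g$ agrees with some $\partial x$. So one $g^0$ works for all these cycles. Hence $\sigma$ defines a semiclassical system $I$ with $\theta=0$.

\emph{An invariant of exchanges.} Consider the following property of a coherent system with sign function $\sigma'$:
\begin{equation}\tag{$*$}
\sigma'(g,\lambda_i)=f_i(g)\quad\text{for all torsion }g\text{ and all }i.
\end{equation}
We claim that exchanges preserve $(*)$. Only an exchange at some $\pm\lambda_i$ needs attention.

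In a coherent system, the four signs $\sigma'(g,\lambda_j)$ cannot all agree. Otherwise $\lambda_1+\lambda_2$ and its negative $\lambda_3+\lambda_4$ would have the same sign.

Let $g=\partial x$, and vary $x_i$. This does not change $q_{\lambda_i}(g)$. The three edges at $i$ have periods $1$, $2$ and $3$. By the Chinese remainder theorem, we can prescribe the values of $\varphi$ on the last two independently. We can therefore arrange that the three signs $f_j$ with $j\ne i$ agree. An exchange at $\pm\lambda_i$ leaves these signs unchanged, and coherence forces the sign at $\lambda_i$ to remain opposite to them. This proves the claim.

A classical system has $\sigma'(g,\lambda_1)$ constant on the torsion subgroup. But $f_1$ takes different values at $0$ and $\partial(0,3,0,0)$. Thus no classical system satisfies $(*)$, and no sequence of exchanges joins $I$ to one.

Nevertheless, $M_{J(I)}$ gives a toric NCCR by Theorem~\ref{main}, and Theorem~\ref{semiconn} connects it to every classical NCCR by Iyama--Wemyss mutations.
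\end{Ex}

\end{document}
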